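\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\def\he#1{$\rm^{#1}He$}

\begin{document}

\title{Exact ground--state sumrules for the effective mass of
two--dimensional $^3$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the effective mass of two--dimensional \he3 is fixed by two
ground--state quantities: the spin susceptibility, and the static
transverse spin structure function of the weakly polarized liquid. The
inverse moments of this function obey a triangular set of sumrules,
valid in a normal Fermi liquid for arbitrary Landau parameters. The
first $n$ sumrules determine $m^*/(1+F_n^a)$. The full set determines
$m^*$ and every $F_l^a$. No random phase approximation, self--energy, or
excitation energy is needed. At finite susceptibility, the mass can
diverge only if the spin--flip correlations at threshold are
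extinguished.
\end{abstract}

\maketitle

Monolayers of \he3 are Fermi liquids whose coupling can be tuned from
weak to very strong by changing the coverage. Their effective mass $m^*$
grows steeply with density and appears to diverge close to
solidification \cite{Greywall,Morhard,Casey}. It is not settled whether
the homogeneous liquid would do the same without a substrate. Monte
Carlo methods describe its ground state well \cite{Grau,Nava}, but $m^*$
is defined through excited states.

Boronat {\it et al.\/} \cite{Boronat} connected the two by fitting a
random phase approximation (RPA) to simulated structure functions and
inserting the result into the on--shell G0W self--energy. They found a
divergence near $0.048$~\AA$^{-2}$, and noted that it might reflect a
lack of self--consistency. None of these approximations is controlled in
\he3. In the electron gas, a similar on--shell divergence \cite{Zhang}
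disappears when the Dyson equation is solved \cite{Asgari}.

Later methods avoid these approximations by computing something other
than a structure function. They use excitation energies \cite{Drummond},
the static response to adding or removing a particle \cite{Holzmann}, the
first moment of the one--particle spectral function \cite{Paramekanti},
or high--order diagrams \cite{Hou}. The long--wavelength structure
function itself has been evaluated for a single Landau parameter
\cite{TamRyu}. Closest to our aim is the result of Tam and Kane
\cite{TamKane} that a singularity of the equal--time {\it three\/}--point
density correlation measures the $l=0$ Landau parameters. Combined with
the compressibility, it would give $m^*$.

We show here that an equal--time {\it two\/}--point function suffices,
and that it contains the entire spin--dependent Landau interaction. The
sumrule inversion of Ref.~\onlinecite{Boronat} is replaced by one that
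is exact within Fermi--liquid theory, and the self--energy step becomes
unnecessary. The results are Eqs.~(\ref{eq:walks}), (\ref{eq:mn}) and
(\ref{eq:limit}). They are analytic; we report no simulations.

Consider $N$ atoms of mass $m$ at density $\rho=k_F^2/2\pi$, with a
spin--independent pair potential. We set $\hbar=1$ and take the
thermodynamic limit first. A Zeeman term $-(h/2)\sum_j\sigma_j^z$ induces
a small polarization $\zeta=(N_\uparrow-N_\downarrow)/N>0$. To leading
order the two Fermi momenta differ by $\Delta\equiv\zeta k_F$. Our first
input is the susceptibility enhancement $\hat\chi$, read from the energy
per particle at zero field,
\begin{equation}
E(\zeta)=E(0)+\frac{k_F^2\zeta^2}{4m\hat\chi}+\dots ,\qquad
h\simeq\frac{k_F^2\zeta}{m\hat\chi}\,.
\label{eq:Ezeta}
\end{equation}
The second is the transverse structure function
\begin{equation}
S_\perp(q)=\frac1N\left\langle
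\sigma^+_{-\bf q}\sigma^-_{\bf q}+\sigma^-_{\bf q}\sigma^+_{-\bf q}
\right\rangle ,
\label{eq:Sperp}
\end{equation}
where $\sigma^\pm_{\bf q}=\frac12\sum_j(\sigma_j^x\pm i\sigma_j^y)
e^{i{\bf q}\cdot{\bf x}_j}$. At $\zeta=0$ this is the usual spin structure
function. Exchanging two antiparallel spins is equivalent, up to a sign,
to exchanging their positions. Hence
\begin{equation}
S_\perp(q)=1-\frac2N\sum_{i\in\uparrow,\,j\in\downarrow}
\left\langle\cos({\bf q}\cdot{\bf x}_{ij})\,
\frac{\Psi({\bf x}_i\leftrightarrow{\bf x}_j)}{\Psi}\right\rangle ,
\end{equation}
averaged over $|\Psi|^2$, where $\Psi$ is the spatial ground--state wave
function. For $n=1,2,\dots$ we define the moments
\begin{equation}
M_n=\lim_{\zeta\to0}\frac1\zeta\int_\Delta^\infty\frac{dq}{q}
\left(\frac\Delta q\right)^{2n}\left[S_\perp(q)-\zeta\right].
\label{eq:Mdef}
\end{equation}

The structure function is tied to the transverse response
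\begin{equation}
\chi(q,\omega)=\frac1N\sum_\nu\left[
\frac{|\langle\nu|\sigma^-_{\bf q}|\Psi\rangle|^2}{\Omega_\nu-\omega}
+\frac{|\langle\nu|\sigma^+_{-\bf q}|\Psi\rangle|^2}{\Omega_\nu+\omega}
\right],
\end{equation}
in which the excitation energies $\Omega_\nu$ include the Zeeman term.
Let $W_\nu$ be the sum of the two numerators divided by $N$. Then
\begin{equation}
S_\perp(q)=\sum_\nu W_\nu
=\int_{-\infty}^\infty\frac{dy}{\pi}\,{\rm Re}\,\chi(q,iy)\,.
\label{eq:sum0}
\end{equation}
The potential commutes with $\sigma^\pm_{\bf q}$, so the double
commutator with the Hamiltonian gives
$\sum_\nu W_\nu\Omega_\nu=q^2/2m+h\zeta$. Since
${\rm Re}\,\chi(q,iy)=\sum_\nu W_\nu\Omega_\nu/(\Omega_\nu^2+y^2)$,
\begin{equation}
0\le{\rm Re}\,\chi(q,iy)\le
\min\left\{\chi(q,0),\ \frac{q^2/2m+h\zeta}{y^2}\right\}.
\label{eq:dom}
\end{equation}

We make two assumptions. Together they say that the system is a normal,
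paramagnetic Fermi liquid.

(i) The static response $\chi(q,0)$ stays bounded, uniformly in $q$, as
$\zeta\to0$.

(ii) Let $v=k_F/m^*$, and let $\zeta\to0$ at fixed $\kappa=\Delta/q$ and
fixed imaginary $z=\omega/vq$. The response then follows from the
collisionless Landau--Silin equation \cite{Silin,Leggett,Baym},
\begin{equation}
z\,u=(\cos\theta+\kappa)\left[(1+F)u-U\right].
\label{eq:Silin}
\end{equation}
Here $u(\theta)$ is the transverse spin distribution on the Fermi circle
and $U$ is the driving field. The operator $F$ is the
spin--antisymmetric Landau interaction, with eigenvalues
$F_l=F_{-l}\equiv F^a_l$ on the harmonics $|l\rangle=e^{il\theta}$.

We require only stability, $1+F_l>0$, and $F_l\to0$ for $l\to\infty$,
which holds for any integrable Landau function. The number and size of
the $F_l$ are otherwise arbitrary. The susceptibility is
\begin{equation}
\hat\chi=\frac{m^*/m}{1+F_0}\,.
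\label{eq:chi}
\end{equation}
Zero--temperature damping of transverse spin motion \cite{Mineev} is of
higher order in $\zeta$ and does not enter Eq.~(\ref{eq:Silin}).

Let $C$ denote multiplication by $\cos\theta$. It has norm one and
connects $|l\rangle$ to $|l\pm1\rangle$ with amplitude $1/2$. This is the
familiar representation of the kinetic equation as a hopping problem
\cite{Khoo}. The density of states per spin and per particle is $1/vk_F$,
so Eq.~(\ref{eq:Silin}) gives
\begin{equation}
vk_F\chi\to\langle0|\left[(C+\kappa)(1+F)-z\right]^{-1}(C+\kappa)|0\rangle .
\label{eq:X}
\end{equation}
Introduce the diagonal operator $r$ and the variable $w$ by
\begin{equation}
r_l=\frac{1+F_0}{1+F_l}\,,\qquad w=\frac{z}{1+F_0}\,.
\end{equation}
Note that $r_0=1$, that the $r_l$ are bounded, and that
$r_{\min}\equiv\inf_l r_l>0$. The operator in square brackets factorizes
as $(C+\kappa-wr)(1+F)$. With ${\cal G}=(C+\kappa-wr)^{-1}$ and
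\begin{equation}
g(w,\kappa)=\langle0|{\cal G}|0\rangle-\frac1{\kappa-w}\,,
\label{eq:g}
\end{equation}
Eq.~(\ref{eq:X}) becomes
\begin{equation}
vk_F\chi\to\frac1{1+F_0}\left[\frac{\kappa}{\kappa-w}+w\,g(w,\kappa)\right].
\label{eq:X2}
\end{equation}

We may insert this limit into the sumrule (\ref{eq:sum0}). Indeed, for
$q\ge\Delta$, Eq.~(\ref{eq:Ezeta}) bounds $h\zeta$ by a constant times
$q^2$. By (i) and Eq.~(\ref{eq:dom}), the integrand is then below
${\rm const}\times\min(1,|z|^{-2})$, uniformly in $\zeta$ and $\kappa$.
Thus excitations with energies far above $vq$, including multipair
states, carry no weight in the limit. The factors $v$ and $1+F_0$ cancel
on changing the variable to $w$. The first term of Eq.~(\ref{eq:X2})
integrates to $\kappa=k_F\zeta/q$, and we obtain
\begin{equation}
\frac{k_F}{2q}\left[S_\perp(q)-\zeta\right]\to\phi(\kappa)
\equiv\int_{-\infty}^\infty\frac{dy}{2\pi}\,iy\,g(iy,\kappa)\,.
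\label{eq:phi}
\end{equation}
The same bound shows that the left side is uniformly bounded for
$q\ge\Delta$, so the limit also passes through the integral
(\ref{eq:Mdef}).

The right side of Eq.~(\ref{eq:phi}) defines $\phi$ for all real
$\kappa$. The shift $\theta\to\theta+\pi$ reverses $C$ and gives
$g(-w,-\kappa)=-g(w,\kappa)$, so $\phi$ is even. Substituting
$q=\Delta/\kappa$ in Eq.~(\ref{eq:Mdef}) then yields
\begin{equation}
M_n=\int_{-1}^1d\kappa\,\kappa^{2n-2}\phi(\kappa)\,.
\label{eq:Mphi}
\end{equation}

At any one value of $\kappa$, $\phi$ depends in general on all Landau
parameters. Its moments are much simpler, as we now show by continuing
in $\kappa$. Using the resolvent identity twice, with
$\langle0|C|0\rangle=0$, we have
\begin{equation}
g(w,\kappa)=\frac{\langle0|C{\cal G}C|0\rangle}{(\kappa-w)^2}\,.
\label{eq:g2}
\end{equation}
Let $y>0$ and ${\rm Im}\,\kappa\le0$. The imaginary part of
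$C+\kappa-iyr$ is at most $-yr_{\min}$, hence
$\|{\cal G}\|\le1/(yr_{\min})$. Also $|\kappa-iy|^2\ge|\kappa|^2+y^2$.
Equations (\ref{eq:g}) and (\ref{eq:g2}) therefore give
\begin{equation}
|y\,g(iy,\kappa)|\le\frac1{r_{\min}}
\min\left\{2,\ \frac{1}{2(|\kappa|^2+y^2)}\right\}.
\end{equation}
The same estimate holds for $g(-iy,\kappa)$ when ${\rm Im}\,\kappa\ge0$.
Consequently the functions
\begin{equation}
I_\mp(\kappa)=\int_0^{\pm i\infty}dw\,w\,g(w,\kappa)
\end{equation}
are analytic in the lower and upper half planes, respectively. They are
bounded, continuous up to the real axis, and of order $1/|\kappa|$ at
infinity. On the real axis, Eq.~(\ref{eq:phi}) states that
\begin{equation}
I_-(\kappa)-I_+(\kappa)=2\pi i\,\phi(\kappa)\,.
\label{eq:jump}
\end{equation}

Now take $\kappa>1$. For ${\rm Re}\,w\le0$ the real part of
$C+\kappa-wr$ is at least $\kappa-1$, so $g$ is analytic there. For large
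$|w|$ we have $\|{\cal G}\|\le(r_{\min}|w|-\kappa-1)^{-1}$, so $g$ falls
off as $|w|^{-3}$ by Eq.~(\ref{eq:g2}). Both contours can thus be rotated
onto the negative real axis, $w=-s$, where they coincide. It follows that
$\phi$ vanishes for $|\kappa|>1$. Cauchy's formula with the jump
(\ref{eq:jump}) then gives, for $\kappa>1$,
\begin{equation}
\int_{-1}^1\frac{\phi(t)\,dt}{\kappa-t}=\int_0^\infty\!ds\,s\left[
\langle0|\frac1{C+\kappa+sr}|0\rangle-\frac1{\kappa+s}\right].
\label{eq:master}
\end{equation}

The left side equals $\sum_{n\ge1}M_n\kappa^{1-2n}$. On the right we
expand in $C$; the series converges because
$\|C(\kappa+sr)^{-1}\|\le1/\kappa$. The zeroth order is cancelled by the
subtraction, and the odd orders vanish. The order $2n$ is a sum over the
walks $0=l_0,l_1,\dots,l_{2n}=0$ with steps $\pm1$, each contributing
$4^{-n}\prod_j(\kappa+sr_{l_j})^{-1}$. All terms are positive and can be
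integrated one by one. The substitution $s\to\kappa s$ shows that the
order $2n$ is proportional to $\kappa^{1-2n}$. Comparing coefficients, we
arrive at the sumrules
\begin{equation}
M_n=\frac1{4^n}\sum_{\rm walks}\int_0^\infty ds\,s
\prod_{j=0}^{2n}\frac1{1+s\,r_{l_j}}\,.
\label{eq:walks}
\end{equation}
The first two are
\begin{align}
M_1&=\frac12\int_0^\infty\!\frac{s\,ds}{(1+s)^2(1+sr_1)}
=\frac{r_1-1-\ln r_1}{2(r_1-1)^2}\,,
\label{eq:M1}\\
M_2&=\frac18\int_0^\infty\!\frac{s\,ds}{(1+s)^2(1+sr_1)^2}
\left[\frac2{1+s}+\frac1{1+sr_2}\right].
\end{align}
For the free gas all $r_l=1$, and
\begin{equation}
M_n^F=\frac{1}{4^n\,2n(2n-1)}\binom{2n}{n}\,.
\end{equation}

Two checks are available. Counting spin--flip pairs in the free gas gives
$\phi(\kappa)=\langle\max(\cos\theta-|\kappa|,0)\rangle_\theta$, whose
moments are indeed $M_n^F$. Next, expand Eq.~(\ref{eq:X}) to first order
in $F$ and integrate directly over frequency and $\kappa$. This gives
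\begin{equation}
\delta M_1=-\tfrac16\left\langle F(\theta-\theta')
(\cos\theta-\cos\theta')^2\right\rangle_{\theta,\theta'}
=-\frac{F_0-F_1}6\,,
\end{equation}
in agreement with Eq.~(\ref{eq:M1}).

The sumrules are triangular. A closed walk of $2n$ steps cannot pass
beyond $|l|=n$, and exactly two walks reach that far. Hence $M_n$ depends
only on $r_1,\dots,r_n$, and it decreases strictly with $r_n$. Solving one
monotonic equation at each step therefore determines $r_1,r_2,\dots$
uniquely from $M_1,M_2,\dots$. With Eq.~(\ref{eq:chi}) we obtain the
sequence of masses
\begin{equation}
m_n\equiv m\,\hat\chi\,r_n=\frac{m^*}{1+F_n^a}\,,
\label{eq:mn}
\end{equation}
and, since $F_n^a\to0$,
\begin{equation}
m^*=\lim_{n\to\infty}m_n\,,\qquad F_l^a=\frac{m^*}{m_l}-1\,.
\label{eq:mstar}
\end{equation}
This is our main result. The error after $n$ steps is known exactly: it
is the single factor $1+F_n^a$. The sequence terminates if the Landau
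function has finitely many harmonics, and it converges exponentially if
that function is analytic in the angle. Galilean invariance then gives
$F_1^s=m^*/m-1$, and the compressibility gives $F_0^s$.

The remaining factor cannot be removed by a better use of the same data.
Multiplying $m^*$ and all $1+F_l$ with $|l|\le n$ by a common positive
number preserves stability, $\hat\chi$, and $M_1,\dots,M_n$.

The mass can also be written without solving any equation. For a given
walk, let $\alpha$ and $\gamma$ be the arithmetic and geometric means of
its $2n+1$ values $r_{l_j}$. The function $\ln(1+sr)$ is concave in $r$
and convex in $\ln r$. Therefore
\begin{equation}
(1+s\gamma)^{2n+1}\le\prod_{j}(1+sr_{l_j})\le(1+s\alpha)^{2n+1}.
\end{equation}
Inserting this into Eq.~(\ref{eq:walks}) and rescaling $s$ gives
\begin{equation}
\overline{\alpha^{-2}}\le M_n/M_n^F\le\overline{\gamma^{-2}}\,,
\label{eq:means}
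\end{equation}
where the bar is the uniform average over closed walks. Both means lie
between the smallest and the largest $r_l$ visited. For
$\tilde m_n\equiv m\hat\chi\,(M_n^F/M_n)^{1/2}$ we thus have, at every $n$,
\begin{equation}
\min_{0\le l\le n}(1+F_l^a)\le\frac{m^*}{\tilde m_n}\le
\max_{0\le l\le n}(1+F_l^a)\,.
\label{eq:bounds}
\end{equation}
In particular, if the spin channel is attractive in every harmonic, each
$\tilde m_n$ is an upper bound on $m^*$.

For large $n$ the two sides of Eq.~(\ref{eq:means}) merge. An
unconstrained walk of $j$ steps ends at a given site with probability at
most $(j+1)^{-1/2}$. After $2n$ steps it is at the origin with probability
at least $1/(2\sqrt n)$. A closed walk therefore occupies a given site at
step $j$ with probability at most $2\sqrt{n/[(j+1)(2n-j+1)]}$. Summing
over $j$, the mean fraction of steps spent on any fixed site is
$O(n^{-1/2})$. Because $r_l\to1+F_0$ at large $|l|$, both $\alpha$ and
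$\gamma$ tend to $1+F_0$ in probability. They are bounded above and away
from zero, so $M_n/M_n^F\to(1+F_0)^{-2}$. Equation (\ref{eq:chi}) then
gives
\begin{equation}
\frac{m^*}{m}=\hat\chi\,\lim_{n\to\infty}
\left(\frac{M_n^F}{M_n}\right)^{1/2}.
\label{eq:limit}
\end{equation}

Equation (\ref{eq:limit}) turns the question of a divergent mass into one
about the ground state. The high moments probe $S_\perp(q)-\zeta$ just
above the spin--flip threshold $q=\Delta$. As the density is raised,
$m^*$ can diverge in only two ways: either $\hat\chi$ diverges, or these
threshold correlations vanish relative to those of the free gas. If they
stay above a fraction $c$ of the free value, then
$m^*/m\le\hat\chi/\sqrt c$. For $c=1$ this is the familiar inequality for
$F_0^a\le0$, but its premise can now be tested on a wave function.

Nava {\it et al.\/} \cite{Nava}, working beyond the fixed--node
approximation with at most 26 atoms, find a paramagnetic liquid up to
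freezing at $0.061$~\AA$^{-2}$. Their tabulated energies, with their
assumption that $E(\zeta)$ is quadratic, correspond to
$\hat\chi=12.5\pm1.7$ at $0.045$~\AA$^{-2}$ and $\hat\chi=20\pm4$ at
$0.050$~\AA$^{-2}$. If the susceptibility is finite in this range, as
these values indicate, a divergence at $0.048$~\AA$^{-2}$ would require
the threshold correlations to disappear. It could not result from their
growth.

The sumrules also locate an inconsistency of the RPA--G0W scheme. At long
wavelengths, an RPA with a static interaction and the free Lindhard
function is the special case of Eq.~(\ref{eq:X}) with $m^*=m$ and $F_l=0$
for $l\ne0$. Applied to it, Eq.~(\ref{eq:mn}) returns $m_n=m$ for all
$n\ge1$, however strong the interaction. The response function that
enters the self--energy thus contradicts any mass enhancement that comes
out of it.

The lowest sumrule is well conditioned. As an illustration take
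$F_0^a=-3/4$, the value in the almost--localized picture
\cite{Vollhardt}, and $F_1^a=0$. Equation (\ref{eq:M1}) gives
$M_1=0.566$, compared with $0.25$ for the free gas, and an error of one
percent in $M_1$ changes $m_1$ by two percent. Higher steps amplify the
noise, because $r_n$ occurs in only two of the $\binom{2n}{n}$ walks. The
estimates $\tilde m_n$ avoid this amplification but in general converge
more slowly. A simulation must also resolve the scale $\Delta$, which
requires a box of side $L$ with $2\pi/L\ll\zeta k_F\ll k_F$. We know of no
published data for $S_\perp(q)$ in this regime. We therefore give no new
numerical curve $m^*(\rho)$, and we have not derived the rate of
convergence in $\zeta$.

The derivation of Eqs.~(\ref{eq:walks}) and (\ref{eq:mstar}) carries over
to bulk \he3. There $\Delta=2\zeta k_F/3$, the harmonics are Legendre
polynomials, and $F_l$ is replaced by $F_l/(2l+1)$. The walks are confined
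to $l\ge0$, and a step between $l$ and $l+1$ has the weight
$(l+1)/\sqrt{(2l+1)(2l+3)}$ in place of $1/2$. Equation (\ref{eq:M1})
merely acquires a factor $2/3$.

To summarize, a weak polarization supplies the wave number $\Delta$, and
the dependence of the spin structure function on $q/\Delta$ resolves the
Landau interaction one harmonic at a time. Together with the
susceptibility, this determines the effective mass of a normal Fermi
liquid at any coupling strength. No model of spin or density fluctuations
is involved. Evaluating $M_1$ and $M_2$ for accurate wave functions near
$0.05$~\AA$^{-2}$ is the natural next step.

\begin{thebibliography}{99}

\bibitem{Greywall} D.~S. Greywall, Phys. Rev. B {\bf 41}, 1842 (1990).

\bibitem{Morhard} K.-D. Morhard, C. B\"auerle, J. Bossy, Y. Bunkov,
S.~N. Fisher, and H. Godfrin, Phys. Rev. B {\bf 53}, 2658 (1996).

\bibitem{Casey} A. Casey, H. Patel, J. Ny\'eki, B.~P. Cowan, and
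J. Saunders, Phys. Rev. Lett. {\bf 90}, 115301 (2003).

\bibitem{Grau} V. Grau, J. Boronat, and J. Casulleras, Phys. Rev. Lett.
{\bf 89}, 045301 (2002).

\bibitem{Nava} M. Nava, A. Motta, D.~E. Galli, E. Vitali, and S. Moroni,
Phys. Rev. B {\bf 85}, 184401 (2012); arXiv:1103.0915, Table II.

\bibitem{Boronat} J. Boronat, J. Casulleras, V. Grau, E. Krotscheck, and
J. Springer, Phys. Rev. Lett. {\bf 91}, 085302 (2003).

\bibitem{Zhang} Y. Zhang and S. Das Sarma, Phys. Rev. B {\bf 71}, 045322
(2005).

\bibitem{Asgari} R. Asgari, B. Davoudi, M. Polini, G.~F. Giuliani,
M.~P. Tosi, and G. Vignale, Phys. Rev. B {\bf 71}, 045323 (2005).

\bibitem{Drummond} N.~D. Drummond and R.~J. Needs, Phys. Rev. B {\bf 87},
045131 (2013); {\bf 88}, 035133 (2013).

\bibitem{Holzmann} M. Holzmann, F. Calcavecchia, D.~M. Ceperley, and
V. Olevano, Phys. Rev. Lett. {\bf 131}, 186501 (2023).

\bibitem{Paramekanti} A. Paramekanti, M. Randeria, and N. Trivedi,
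Phys. Rev. Lett. {\bf 87}, 217002 (2001).

\bibitem{Hou} P. Hou {\it et al.}, arXiv:2605.02294 (2026).

\bibitem{TamRyu} P.~M. Tam, Y. Sheffer, X.-C. Wu, F.~D.~M. Haldane, and
S. Ryu, arXiv:2605.13951 (2026).

\bibitem{TamKane} P.~M. Tam and C.~L. Kane, arXiv:2602.16774 (2026);
C.~L. Kane, arXiv:2607.05747 (2026).

\bibitem{Silin} V.~P. Silin, Sov. Phys. JETP {\bf 6}, 945 (1958).

\bibitem{Leggett} A.~J. Leggett, J. Phys. C {\bf 3}, 448 (1970).

\bibitem{Baym} G. Baym and C. Pethick, {\it Landau Fermi--Liquid Theory}
(Wiley, New York, 1991).

\bibitem{Mineev} V.~P. Mineev, Phys. Rev. B {\bf 72}, 144418 (2005).

\bibitem{Khoo} J.~Y. Khoo and I. Sodemann Villadiego, Phys. Rev. B
{\bf 99}, 075434 (2019).

\bibitem{Vollhardt} D. Vollhardt, Rev. Mod. Phys. {\bf 56}, 99 (1984).

\end{thebibliography}

\end{document}
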